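\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\Hr}{\mathscr{H}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}
\title{Positive commutators and joint absolute continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}
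\begin{abstract}
We extend Mourre's criterion for absolute continuity to $n$ commuting self-adjoint operators. If a Mourre estimate holds in every direction, the joint spectral measure is absolutely continuous on $\R^n$, apart from a discrete set of eigenvalues. The regularity $\Cc^{1,1}$ suffices for every $n$, and the conjugate operators for different directions need not be related. We also prove a Putnam--Kato theorem for pairs. As an application, circle extensions of $\Z^n$-rotations with a winding matrix of rank $n$ have Lebesgue spectrum, under a Dini condition and with no arithmetic assumption.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Since the work of Putnam, Kato and Mourre \cite{pu,ka,mo}, a positive commutator has been the standard way to show that a self-adjoint operator has absolutely continuous spectrum. We refer to \cite{abg} for the theory and to \cite{sa,gj} for its local form. Many problems involve several commuting operators $H_1,\dots,H_n$, such as the integrals of a quantum system or the generators of a measure preserving action of $\R^n$ or $\Z^n$. One then wants to know whether their \emph{joint} spectral measure is absolutely continuous with respect to Lebesgue measure on $\R^n$. This does not follow from the absolute continuity of all linear combinations of the $H_l$, as the surface measure of a sphere shows. The problem treated here is whether Mourre estimates imply it, under the hypotheses that suffice for one operator. We show that they do.

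Let us fix the setting. Let $H=(H_1,\dots,H_n)$ be strongly commuting self-adjoint operators in a separable complex Hilbert space $\Hr$, with joint spectral measure $E$. We call $H$ \emph{absolutely continuous} on a set $\Oc\subset\R^n$ if $E(N)=0$ for every Borel set $N\subset\Oc$ of Lebesgue measure zero. For a self-adjoint operator $A$ and a bounded operator $S$, we put
\[
\Wc_\eps S=e^{i\eps A}Se^{-i\eps A},\qquad
\omega_S(\eps)=\|\Wc_\eps S-2S+\Wc_{-\eps}S\|.
\]
As in \cite{abg}, $S\in\Cc^{1,1}(A)$ means that $\int_0^1\omega_S(\eps)\eps^{-2}d\eps<\infty$. In that case $[S,iA]$ is a bounded operator. For a real $\tau\in\Cc_c^\infty(\R^n)$, we write $H_\tau=(H_1\tau(H),\dots,H_n\tau(H))$.

\begin{definition}\label{d:conj}
Let $\lambda\in\R^n$ and let $\xi\in\R^n$ be a unit vector. A self-adjoint operator $A$ is \emph{conjugate to $H$ at $(\lambda,\xi)$} if there are open balls $\lambda\in\Bc\subset\Bc_0$ such that
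\begin{enumerate}
\item $f(H)\in\Cc^{1,1}(A)$ for all $f\in\Cc_c^\infty(\Bc_0)$;
\item for some real $\tau\in\Cc_c^\infty(\Bc_0)$ equal to $1$ on $\Bc$, some $c>0$ and some compact operator $K$,
\begin{equation}\label{eq:mourre}
E(\Bc)[\xi\cdot H_\tau,iA]E(\Bc)\geq cE(\Bc)+K.
\end{equation}
\end{enumerate}
If one can take $K=0$, then $A$ is \emph{strictly} conjugate at $(\lambda,\xi)$.
\end{definition}

For $n=1$, this localization of the regularity and of the Mourre estimate is the one used in \cite{sa,gj}.

\begin{theorem}\label{th:mourre}
Let $\Oc\subset\R^n$ be open. Suppose that, for each $\lambda\in\Oc$ and each unit vector $\xi$, some operator is conjugate to $H$ at $(\lambda,\xi)$. Then the joint eigenvalues of $H$ in $\Oc$ have finite multiplicity and do not accumulate in $\Oc$, and $H$ is absolutely continuous on the rest of $\Oc$.
\end{theorem}

\begin{rem}\label{r:matrix}
If $H$ is bounded, condition (1) follows from $H_l\in\Cc^{1,1}(A)$ for all $l$, and $\tau$ can be omitted (see Subsection~\ref{s:base}). For example, let $A_1,\dots,A_n$ be strongly commuting, with $H_l\in\Cc^{1,1}(\xi\cdot A)$ for all $l$ and $\xi$. Then the matrix estimate
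\[
\sum_{l,m}\xi_l\xi_m[H_l,iA_m]\geq c|\xi|^2,\qquad \xi\in\R^n,
\]
with $c>0$ implies that $H$ is absolutely continuous on $\R^n$.
\end{rem}

\begin{rem}\label{r:sphere}
No line of directions can be left out. Let $n\geq2$ and let $H$ be multiplication by the coordinates in $L^2(S^{n-1})$. If $\lambda\in S^{n-1}$ and $\xi\neq\pm\lambda$, the generator of a suitable group of rotations is strictly conjugate at $(\lambda,\xi)$. Yet $E$ is singular. Theorem~\ref{th:main} describes what remains true when only a subspace of directions is available.
\end{rem}

For $n=1$, Theorem~\ref{th:mourre} is the spectral part of the classical theory. For $n\geq2$, the earlier tools known to us are the following. Exact Weyl relations give joint absolute continuity by the Stone--von Neumann theorem. Voiculescu \cite{vo} proved that the absolutely continuous part of a commuting tuple is stable under perturbations in a suitable normed ideal, which does not exclude a singular part. Richard and Tiedra de Aldecoa \cite{rt} deduced from a commutator condition that the matrix coefficients of a representation vanish at infinity, but singular measures can have this property too. Finally, one can try to place $t\mapsto\langle\psi,e^{-it\cdot H}\psi\rangle$ in $L^2(\R^n)$ by the propagation estimates of \cite{jmp,hss}. That route needs a number of commutators that grows with $n$, and vectors that are regular for all the conjugate operators at once. Theorem~\ref{th:mourre} needs neither. In particular, the domains of the conjugate operators may have trivial intersection.

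The closest result in spirit is commutative. De Philippis and Rindler \cite{dr} proved that a measure on $\R^n$ is absolutely continuous if it is carried by $n$ normal one-dimensional currents with independent directions. We borrow their way of combining positivity with a weak type estimate.

The Putnam--Kato theorem differs from Mourre's in that $A$ is bounded, no regularity is assumed, and the commutator is only positive and injective. For pairs, that is, for normal operators, it extends as follows.

\begin{theorem}\label{th:putnam}
Let $H=(H_1,H_2)$ be bounded. The following are equivalent.
\begin{enumerate}
\item $H$ is absolutely continuous on $\R^2$.
\item For each unit vector $\xi$ there is a bounded self-adjoint $A$ such that $[\xi\cdot H,iA]$ is injective and $[\eta\cdot H,iA]\geq0$ for all $\eta$ near $\xi$.
\end{enumerate}
\end{theorem}

We apply Theorem~\ref{th:mourre} to a question in ergodic theory. Let $\T=\R/2\pi\Z$, and let $\Lambda:\Z^n\to\T^d$ be a homomorphism with dense range. A \emph{cocycle} is a family of maps $\varphi_m:\T^d\to\T$, $m\in\Z^n$, with
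\begin{equation}\label{eq:cocycle}
\varphi_{m+m'}(x)=\varphi_m(x+\Lambda m')+\varphi_{m'}(x).
\end{equation}
It defines the action $(x,y)\mapsto(x+\Lambda m,y+\varphi_m(x))$ of $\Z^n$ on $\T^d\times\T$. If the $\varphi_m$ are $\Cc^1$, the mean of $\nabla\varphi_m$ equals $Wm$ for an integer $d\times n$ matrix $W$, the \emph{winding matrix}.

\begin{theorem}\label{th:cocycle}
Suppose that the $\varphi_m$ are $\Cc^1$ with Dini continuous gradients, and that $W$ has rank $n$. Then the action has countable Lebesgue spectrum on the orthogonal complement of the functions of $x$.
\end{theorem}

For $n=1$, see \cite{ilr,ti}. For $n=d\geq2$, Fr\k{a}czek \cite{fr} proved mixing on this subspace. He obtained Lebesgue spectrum when $n=d=2$, the rotation is of finite type, and the cocycle is smooth enough ($\Cc^4$ suffices). Theorem~\ref{th:cocycle} removes the conditions on the dimension and on the rotation, and lowers the regularity to that of \cite{ti}.

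We mention two limits of our results. They give no bound on the joint density, so they contain no analogue of the limiting absorption principle. Also, we do not know whether Theorem~\ref{th:putnam} holds for $n\geq3$ (see Remark~\ref{r:three}).

The paper is arranged as follows. Section~\ref{s:tools} reduces Theorem~\ref{th:mourre} to a local statement and introduces the notion on which its proof rests. The local statement is proved in Section~\ref{s:proof}. Sections~\ref{s:putnam} and~\ref{s:cocycle} contain the proofs of Theorems~\ref{th:putnam} and~\ref{th:cocycle}. An approximation lemma is placed in Appendix~\ref{s:app}.

\section{Absolute continuity, one direction at a time.}\label{s:tools}

\subsection{Notation and standard facts}\label{s:base}

The scalar product is linear in its second argument, and $\mu_\psi=\langle\psi,E(\cdot)\psi\rangle$. We write $B(x,r)$ for an open ball, $|X|$ for the Lebesgue measure of $X$, and $\|\nu\|$ for the total variation of a measure. A \emph{cone} is an open subset of $\R^n\setminus\{0\}$ that is invariant under positive dilations. The Fourier transform is $\hat\nu(t)=\int e^{-it\cdot x}d\nu(x)$, so that $\int\hat g\,d\nu=\int g\hat\nu\,dt$. For an open set $U$, let
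\[
\Fc(U)=\{\hat g: g\in\Cc_c^\infty(U)\}.
\]

We use three facts from \cite[Chapters 5--7]{abg}. Let $S\in\Cc^{1,1}(A)$. First, $\eps\mapsto\Wc_\eps S$ is $\Cc^1$, with derivative $-[S,iA]$ at $0$. Second, $S$ preserves the domain $\Dc(A)$. Third, if $S$ is self-adjoint and $\psi$ is an eigenvector of $S$, then $\langle\psi,[S,iA]\psi\rangle=0$ (the virial theorem).

To justify Remark~\ref{r:matrix}, let the $H_l$ be bounded and in $\Cc^{1,1}(A)$. Duhamel's formula, iterated once, gives
\[
\omega_{e^{it\cdot H}}(\eps)\leq|t|\sum_l\omega_{H_l}(\eps)+C|t|^2\eps^2 .
\]
By Fourier inversion, $f(H)\in\Cc^{1,1}(A)$ for all $f\in\Cc_c^\infty(\R^n)$. We may then take $\tau=1$ on a ball that contains the joint spectrum. Under the matrix estimate, the virial theorem excludes joint eigenvalues.

We also use two facts from real analysis \cite{st}. If $\nu$ is a finite singular measure and $\phi$ is a Schwartz function, then $r^{-n}\phi(\cdot/r)*\nu\to0$ almost everywhere as $r\to0$. If $p\in\Cc^\infty(\R^n)$ is homogeneous of degree $0$ outside a ball, then the Fourier multiplier $p(D)$ is of weak type $(1,1)$:
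\begin{equation}\label{eq:weak}
|\{|p(D)h|>a\}|\leq C_p\,a^{-1}\|h\|_1,\qquad h\in L^1\cap L^2,\quad a>0.
\end{equation}

\subsection{The local statement}

Our main result allows the directions to range over a subspace only.

\begin{theorem}\label{th:main}
Let $V\subset\R^n$ be a subspace of dimension $k\geq1$, with orthogonal projection $\pi$, and let $\lambda\in\R^n$. Suppose that, for each unit vector $\xi\in V$, some operator is strictly conjugate to $H$ at $(\lambda,\xi)$. Then there is an open ball $\Bc\ni\lambda$ such that $\pi_*\mu_\psi$ is absolutely continuous on $V$ for every $\psi\in\Ran E(\Bc)$.
\end{theorem}

The proof is given in Subsection~\ref{s:proof-main}. In particular, $E$ vanishes on the Borel subsets of $\Bc$ of zero $k$-dimensional Hausdorff measure. The position operators in $L^2(V)$ show that $k$ cannot be increased here.

\begin{proof}[Proof of Theorem~\ref{th:mourre}]
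Let $\lambda\in\Oc$ and take \eqref{eq:mourre} for any $\xi$. A joint eigenvector of $H$ is an eigenvector of $\xi\cdot H_\tau$. If $(\psi_j)$ were an infinite orthonormal sequence of joint eigenvectors with eigenvalues in $\Bc$, the virial theorem would give $0\geq c+\langle\psi_j,K\psi_j\rangle\to c$. This proves the assertions on eigenvalues.

Suppose now that $\lambda$ is not a joint eigenvalue. Then $E(B(\lambda,r))\to0$ strongly as $r\to0$, hence $\|KE(B(\lambda,r))\|\to0$. Compressing \eqref{eq:mourre} to a small ball, we see that every conjugate operator at $(\lambda,\xi)$ is strictly conjugate. Theorem~\ref{th:main} with $V=\R^n$ shows that $H$ is absolutely continuous near $\lambda$. Countably many such neighbourhoods cover the complement of the eigenvalues in $\Oc$.
\end{proof}

\subsection{Henkin measures for a cone}

For a finite measure $\nu$, a cone $\Gamma$ and $R>0$, put
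\[
N_\Gamma(\nu,R)=\sup\Big\{\Big|\int f\,d\nu\Big|:\ f\in\Fc(\Gamma\cap\{|t|>R\}),\ \|f\|_\infty\leq1\Big\}.
\]

\begin{definition}
The measure $\nu$ is \emph{Henkin for $\Gamma$} if $N_\Gamma(\nu,R)\to0$ as $R\to\infty$.
\end{definition}

The name comes from the analogous notion on the sphere of $\mathbb{C}^n$ (cf.\ \cite[Chapter 9]{ru}). The condition is much stronger than the decay of $\hat\nu$ in $\Gamma$.

\begin{lemma}\label{l:stable}
Let $\Gamma$ be a cone.
\begin{enumerate}
\item The set of $\psi\in\Hr$ such that $\mu_\psi$ is Henkin for $\Gamma$ is closed.
\item If $\nu$ is Henkin for $\Gamma$ and $\pi$ is the orthogonal projection onto a subspace $V$, then the measure $\pi_*\nu$ on $V$ is Henkin for $\Gamma\cap V$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $N_\Gamma(\cdot,R)$ is a seminorm bounded by the total variation, and $\|\mu_\psi-\mu_{\psi'}\|\leq(\|\psi\|+\|\psi'\|)\|\psi-\psi'\|$. This gives (1).

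For (2), let $g\in\Cc_c^\infty(V)$ be supported in $\Gamma\cap\{|t|>R\}$. Let $\beta_j$ be smooth probability densities on $V^\perp$ whose supports shrink to $0$. For large $j$, the function $g\otimes\beta_j$ is supported in $\Gamma\cap\{|t|>R\}$. Its Fourier transform is bounded by $\|\hat g\|_\infty$ and tends pointwise to $\hat g\circ\pi$. Hence $N_{\Gamma\cap V}(\pi_*\nu,R)\leq N_\Gamma(\nu,R)$.
\end{proof}

Two propositions connect this notion with commutators and with absolute continuity.

\begin{proposition}\label{p:henkin}
Let $A$ be strictly conjugate to $H$ at $(\lambda,\xi)$. Then there are an open ball $\Bc_\xi\ni\lambda$ and a cone $\Gamma_\xi\ni\xi$ such that $\mu_\psi$ is Henkin for $\Gamma_\xi$, for every $\psi\in\Ran E(\Bc_\xi)$.
\end{proposition}

\begin{proposition}\label{p:riesz}
Let the cones $\Gamma_1,\dots,\Gamma_m$ cover $\R^n\setminus\{0\}$. A finite positive singular measure that is Henkin for each of them is zero.
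\end{proposition}

Proposition~\ref{p:riesz} is a theorem of F. and M. Riesz type. A version of that theorem for the $\C^\infty$ wave front set is due to Brummelhuis \cite{br}.

\subsection{Outline of the argument}

The Mourre estimate in the direction $\xi$ drives $e^{-it\cdot H}\psi$ into the region $A>0$ when $t$ tends to infinity in a cone around $\xi$. It drives $e^{it\cdot H}\psi$ into the region $A<0$. The errors decay slowly, but they are summable over the dyadic scales of $|t|$.

We do not convert this into the decay of $\hat\mu_\psi$, which would cost $n/2$ powers of $|t|$. We use instead that one fixed projection separates the past from the future. Since this projection commutes with convolutions in $t$, Plancherel's theorem bounds $\int f\,d\mu_\psi$ by $\|f\|_\infty$ times the error, with no loss.

The resulting Henkin property does not mention $A$ and survives limits in $\Hr$. It therefore holds in all directions for one and the same vector, even for a vector of the singular subspace. A blow-up argument then shows that such a vector is zero.

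\section{Proof of the main result.}\label{s:proof}

\subsection{Proof of Theorem~\ref{th:main}}\label{s:proof-main}

We apply Proposition~\ref{p:henkin} to each unit vector of $V$. By compactness, finitely many of the cones $\Gamma_\xi$ cover $V\setminus\{0\}$. Let $\Bc\ni\lambda$ be an open ball contained in the corresponding balls $\Bc_\xi$.

Let $N\subset V$ be a Borel null set and let $\psi\in\Ran E(\Bc\cap\pi^{-1}N)$. The measure $\pi_*\mu_\psi$ is singular. By Lemma~\ref{l:stable}, it is Henkin for each of the chosen cones $\Gamma_\xi\cap V$. Proposition~\ref{p:riesz}, applied in $V$, gives $\psi=0$. Thus $E(\Bc\cap\pi^{-1}N)=0$, as claimed. \qed

\subsection{Separating the past from the future}

We prove Proposition~\ref{p:henkin}. Let $P_-=\ind_{(-\infty,0]}(A)$ and $P_+=1-P_-$, and put
\[
e_\psi(t)=\|P_-e^{-it\cdot H}\psi\|+\|P_+e^{it\cdot H}\psi\|,\qquad t\in\R^n.
\]
The next lemma contains everything that we need from the Mourre estimate. It is proved in Subsection~\ref{s:prop}.

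\begin{lemma}\label{l:prop}
Let $A$ be strictly conjugate at $(\lambda,\xi)$, with $\Bc$ as in Definition~\ref{d:conj}. There are an open ball $\Bc_1$ with $\lambda\in\Bc_1\subset\Bc$, and a cone $\Gamma\ni\xi$, with the following property. For every $\psi\in\Dc(A)\cap\Ran E(\Bc_1)$, the numbers
\[
\eps_j=\sup\{e_\psi(t):\ t\in\Gamma,\ 2^j\leq|t|\leq2^{j+1}\},\qquad j\geq0,
\]
are summable.
\end{lemma}

The second ingredient holds for any pair of complementary orthogonal projections $P_\pm$. Similar Hankel factorizations underlie the Besov functional calculi of \cite{pe,ha}.

\begin{lemma}\label{l:hankel}
Let $t_0\in\R^n$, $r>0$, $f\in\Fc(B(2t_0,r))$ and $\psi\in\Hr$. Then
\[
\Big|\int f\,d\mu_\psi\Big|\leq2^{1+n/2}\,\|f\|_\infty\|\psi\|\sup_{B(t_0,2r)}e_\psi .
\]
\end{lemma}

\begin{proof}
Write $f=\hat g$, $u(t)=e^{-it\cdot H}\psi$, $D=B(t_0,r)$ and $D'=B(t_0,2r)$. On $L^2(\R^n;\Hr)$, consider
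\[
(\Tc w)(s)=\int g(s+t)w(t)\,dt.
\]
This is a convolution composed with a reflection. By Plancherel's theorem its norm is at most $\|f\|_\infty$, and it commutes with $P_-$.

If $s\in D$ and $g(s+t)\neq0$, then $t\in D'$. Hence, with $w=\ind_{D'}u$,
\[
f(H)u(-s)=\int g(t)u(t-s)\,dt=(\Tc w)(s),\qquad s\in D.
\]
For every $s$ we have $\int f\,d\mu_\psi=\langle u(-s),f(H)u(-s)\rangle$. Integrating over $D$, we get
\[
|D|\int f\,d\mu_\psi=\int_D\big\langle P_+u(-s),(\Tc w)(s)\big\rangle\,ds
+\int_D\big\langle u(-s),(\Tc P_-w)(s)\big\rangle\,ds.
\]
By the Cauchy--Schwarz inequality, each integral on the right is at most $|D|^{1/2}|D'|^{1/2}\|f\|_\infty\|\psi\|\sup_{D'}e_\psi$ in modulus. Since $|D'|=2^n|D|$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:henkin}]
Take $\Bc_1$ and $\Gamma$ from Lemma~\ref{l:prop}. Choose $0<\alpha<1/16$ with $B(\xi,8\alpha)\subset\Gamma$, and put
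\[
\Gamma_\xi=\{t\neq0:\ |t/|t|-\xi|<\alpha\},\qquad q=1+\alpha.
\]
Let $\beta\in\Cc_c^\infty((1/q,q))$ satisfy $\sum_{l\in\Z}\beta(q^{-l}\rho)=1$ for $\rho>0$.

Let $g\in\Cc_c^\infty(\Gamma_\xi\cap\{|t|>R\})$ and $g_l(t)=\beta(q^{-l}|t|)g(t)$. Then $g_l=0$ unless $q^{l+1}>R$. By scale invariance, $\|\hat g_l\|_\infty\leq C\|\hat g\|_\infty$ with $C$ independent of $l$. Moreover, $g_l$ is supported in $B(q^l\xi,2\alpha q^l)$.

We apply Lemma~\ref{l:hankel} to $\hat g_l$, with $t_0=q^l\xi/2$ and $r=2\alpha q^l$. The ball $B(t_0,2r)=\frac12q^lB(\xi,8\alpha)$ lies in $\Gamma\cap\{q^l/4<|t|<q^l\}$. Each dyadic shell meets a bounded number of these balls. Summing over $l$, we obtain, for $\psi\in\Dc(A)\cap\Ran E(\Bc_1)$ and large $R$,
\[
N_{\Gamma_\xi}(\mu_\psi,R)\leq C\|\psi\|\sum_{2^j\geq R/16}\eps_j .
\]
So $\mu_\psi$ is Henkin for $\Gamma_\xi$.

Finally, let $\theta_1\in\Cc_c^\infty(\Bc_1)$ equal $1$ on an open ball $\Bc_\xi\ni\lambda$. Then $\theta_1(H)\Dc(A)\subset\Dc(A)\cap\Ran E(\Bc_1)$, and the closure of $\theta_1(H)\Dc(A)$ contains $\Ran E(\Bc_\xi)$. Lemma~\ref{l:stable}(1) completes the proof.
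\end{proof}

\subsection{A summable propagation estimate}\label{s:prop}

We prove Lemma~\ref{l:prop}. We add a dissipative term outside the range of the Mourre estimate, as in \cite{mo}. We then regularize the generator at the scale of the time, and use an exponential weight as in \cite{ct}.

\emph{Step 1: a global inequality.} Put $S_l=H_l\tau(H)$ and $G_l=[S_l,iA]$. From \eqref{eq:mourre} with $K=0$ and the Cauchy--Schwarz inequality,
\[
\xi\cdot G\geq\tfrac c2E(\Bc)-M_0\big(1-E(\Bc)\big)
\]
for some $M_0\geq0$. Choose $\theta\in\Cc_c^\infty(\Bc)$ with $0\leq\theta\leq1$, equal to $1$ on an open ball $\Bc_1\ni\lambda$. The operator $Q=1-\theta(H)$ belongs to $\Cc^{1,1}(A)$ and satisfies $Q\geq1-E(\Bc)$. With $M=M_0+c/2$ we get $\xi\cdot G+MQ\geq c/2$. Let $\kappa=c/8$. Since the $G_l$ are bounded, there is a cone $\Gamma\ni\xi$ such that
\begin{equation}\label{eq:global}
\eta\cdot G+MQ\geq3\kappa\qquad\text{for all unit vectors }\eta\in\Gamma.
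\end{equation}

\emph{Step 2: regularization.} We use the approximations $X^R$ and the numbers $a(X,R)$ of Lemma~\ref{l:smooth}. For $j\geq0$, put
\[
T=2^j,\qquad R=\frac{\kappa T}2,\qquad
a_j=\frac1R+a(Q,R)+\sum_la(S_l,R).
\]
By that lemma, $\sum_ja_j<\infty$. From now on $j$ is large, and constants do not depend on $j$ or $\eta$. Let
\[
y=\frac1{2R}\log\frac1{a_j},\qquad\text{so that}\qquad 0<y\leq1,\quad e^{Ry}=a_j^{-1/2}.
\]
For a unit vector $\eta\in\Gamma$, define
\[
L_0=\eta\cdot S-iyMQ,\qquad L=\eta\cdot S^R-iyMQ^R .
\]
Since $Q\geq0$ and $Q^R\geq0$, the operators $e^{-isL_0}$ and $e^{-isL}$ are contractions for $s\geq0$. Also $\|L-L_0\|\leq Ca_j/R$. If $\psi\in\Ran E(\Bc_1)$, then $e^{-isL_0}\psi=e^{-is\eta\cdot H}\psi$, because $\tau=\theta=1$ on $\Bc_1$. Duhamel's formula gives
\begin{equation}\label{eq:duhamel}
\|e^{-is\eta\cdot H}\psi-e^{-isL}\psi\|\leq Ca_j\|\psi\|,\qquad0\leq s\leq2T.
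\end{equation}

\emph{Step 3: the weight.} By \eqref{eq:taylor1} and \eqref{eq:taylor2},
\[
\Wc_{iy}L=\eta\cdot S^R-iy(\eta\cdot G+MQ)^R+Z,
\]
where, using $1\leq Ra_j$,
\[
\|Z\|\leq Cy^2e^{Ry}(Ra_j+1)\leq Cy\,a_j^{1/2}\log(1/a_j)\leq\kappa y .
\]
The map $X\mapsto X^R$ preserves the inequality \eqref{eq:global}. Therefore
\[
\|e^{-is\Wc_{iy}L}\|\leq e^{-2\kappa ys},\qquad s\geq0.
\]
Let $u$ and $v$ have compact spectral support for $A$. The entire functions
\[
z\mapsto\langle e^{-i\bar zA}u,e^{-isL}e^{-izA}v\rangle
\quad\text{and}\quad
z\mapsto\langle u,e^{-is\Wc_zL}v\rangle
\]
agree for real $z$, hence for $z=iy$. Replacing $u$ by $e^{yA}u$ and $v$ by $e^{-yA}v$, we find
\[
|\langle u,e^{-isL}v\rangle|\leq e^{-2\kappa ys}\|e^{yA}u\|\,\|e^{-yA}v\|.
\]
For $s\geq T$, this implies
\begin{equation}\label{eq:leak}
\|P_-e^{-isL}\ind_{[-\kappa T,\infty)}(A)\|\leq e^{-2\kappa yT+\kappa yT}=e^{-2Ry}=a_j .
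\end{equation}

\emph{Step 4: conclusion.} For $\psi\in\Dc(A)$ we have
\[
\|\ind_{(-\infty,-\kappa T)}(A)\psi\|\leq\frac{\|A\psi\|}{\kappa T}\leq a_j\|A\psi\|.
\]
Together with \eqref{eq:duhamel} and \eqref{eq:leak}, this gives, for $\psi\in\Dc(A)\cap\Ran E(\Bc_1)$,
\[
\|P_-e^{-is\eta\cdot H}\psi\|\leq Ca_j(\|\psi\|+\|A\psi\|),\qquad T\leq s\leq2T.
\]
Replacing $(A,\eta)$ by $(-A,-\eta)$ changes neither \eqref{eq:global} nor $a_j$. It yields the same bound for $\|P_+e^{is\eta\cdot H}\psi\|$. Hence $\eps_j=O(a_j)$. \qed

\subsection{No singular mass}

We prove Proposition~\ref{p:riesz}. Fix $\chi\in\Cc_c^\infty(B(0,3))$ equal to $1$ on $B(0,2)$. Put $\chi_R=\chi(\cdot/R)$, and let $\Theta_R$ be the Schwartz function with $\hat\Theta_R=\chi_R$. The norm $\|\Theta_R\|_1$ does not depend on $R$.

We first need an analogue of Valskii's decomposition (cf.\ \cite[Chapter 9]{ru}).

\begin{lemma}\label{l:valskii}
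If $\mu$ is Henkin for $\Gamma$, there is $h\in L^1(\R^n)$ with $\hat h=\hat\mu$ on $\Gamma$.
\end{lemma}

\begin{proof}
Choose $R_j>0$ with $R_{j+1}\geq2R_j$ and $\sum_{j\geq0}N_\Gamma(\mu,R_j)<\infty$. Put $d_j=\chi_{R_{j+1}}-\chi_{R_j}$. If $g\in\Cc_c^\infty(\Gamma)$, then $d_jg$ is supported in $\Gamma\cap\{|t|>R_j\}$, and $\|\widehat{d_jg}\|_\infty\leq C\|\hat g\|_\infty$. Thus
\[
\Big|\int g\,d_j\,\hat\mu\,dt\Big|\leq CN_\Gamma(\mu,R_j)\|\hat g\|_\infty .
\]
By the Hahn--Banach and Riesz theorems, there is a complex measure $\nu_j$ with $\|\nu_j\|\leq CN_\Gamma(\mu,R_j)$ and $\hat\nu_j=d_j\hat\mu$ on $\Gamma$. Since $\chi_{2R_{j+1}}=1$ on $\supp d_j$, the function
\[
h=\Theta_{R_0}*\mu+\sum_{j\geq0}\Theta_{2R_{j+1}}*\nu_j
\]
has the required properties. The series converges in $L^1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:riesz}]
Suppose that $\mu\neq0$ is such a measure. Take $h_k\in L^1$ with $\hat h_k=\hat\mu$ on $\Gamma_k$, and put $h=\sum_k|h_k|$.

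\emph{Step 1: constants.} Let $m_k$ be a smooth partition of unity on $\R^n\setminus\{0\}$, homogeneous of degree $0$ and subordinate to the cones $\Gamma_k$. Fix $R\geq1$ so large that the multipliers $p_k=(1-\chi_R)m_k$ satisfy
\begin{equation}\label{eq:room}
\supp p_k+\overline{B(0,1)}\subset\Gamma_k .
\end{equation}
Fix a strictly positive Schwartz function $\phi$ with $\int\phi=1$ and $\supp\hat\phi\subset B(0,1)$. For instance, take a multiple of $|\hat g|^2*|\hat g|^2$ with $0\neq g\in\Cc_c^\infty(B(0,1/2))$. Fix $\ell>0$ with $\int_{|y|>\ell}\phi\leq1/8$. These choices are made before we choose $\eps>0$.

\emph{Step 2: a point and a scale.} Let $\phi_{x,r}(y)=r^{-n}\phi((y-x)/r)$, and put
\[
F_r(x)=\int\phi_{x,r}\,d\mu,\qquad
\tilde F_r(x)=\int_{|y-x|>\ell r}\phi_{x,r}\,d\mu,\qquad
J_r(x)=\int\phi_{x,r}\,h\,dy .
\]
We have $F_r>0$, $\int F_r=\|\mu\|$ and $\int\tilde F_r\leq\|\mu\|/8$. As $r\to0$, $J_r\to h$ in $L^1$, and $F_r\to0$ almost everywhere because $\mu$ is singular. By dominated convergence,
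\[
\int_{\{J_r>\eps F_r\}}F_r\leq\int\min(F_r,h/\eps)+\eps^{-1}\|J_r-h\|_1\longrightarrow0 .
\]
Moreover, $\int_{\{\tilde F_r>F_r/2\}}F_r\leq\|\mu\|/4$. Hence there are $r$ and $x$ with
\[
J_r(x)\leq\eps F_r(x),\qquad\tilde F_r(x)\leq F_r(x)/2 .
\]
The identities $\hat h_k=\hat\mu$ on $\Gamma_k$ are preserved when we translate and dilate $\mu$ and the measures $h_k\,dy$ together. So we may assume that $x=0$ and $r=1$.

Put $\sigma=\phi\mu/F_1(0)$ and $w_k=\phi h_k/F_1(0)$. Then $\sigma$ is a singular probability measure, and
\begin{equation}\label{eq:blowup}
\sigma\big(\overline{B(0,\ell)}\big)\geq\tfrac12,\qquad\sum_k\|w_k\|_1\leq\eps .
\end{equation}

\emph{Step 3: an upper bound.} The function $\hat\sigma-\hat w_k$ is a multiple of $\hat\phi*(\hat\mu-\hat h_k)$. By \eqref{eq:room}, it vanishes on $\supp p_k$. Therefore
\[
(1-\chi_R)\hat\sigma=\sum_kp_k\hat w_k .
\]
Let $u=\Theta_R*\sigma$, and let $\gamma_\delta$ be a Gaussian approximate identity. Then
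\[
\gamma_\delta*\sigma-\gamma_\delta*u=\sum_kp_k(D)(\gamma_\delta*w_k).
\]
As $\delta\to0$, the left side tends to $-u$ almost everywhere, since $\sigma$ is singular. By \eqref{eq:weak}, \eqref{eq:blowup} and Fatou's lemma,
\begin{equation}\label{eq:upper}
|\{|u|>a\}|\leq C\eps/a,\qquad a>0,
\end{equation}
where $C$ depends only on the $p_k$.

\emph{Step 4: a lower bound.} Let $a_0=\frac14\min_{|y|\leq\ell}\phi(y)>0$. Since $\chi_R=1$ on $B(0,1)$ and $\sigma$ is positive, \eqref{eq:blowup} gives
\[
\int u\phi\,dy=\int\phi\,d\sigma\geq2a_0 .
\]
So $|u|\geq2a_0$ at some point. Also $|\nabla u|\leq\|\nabla\Theta_R\|_\infty$. Hence $\{|u|>a_0\}$ contains an open ball of radius $a_0/\|\nabla\Theta_R\|_\infty$. This radius does not depend on $\eps$, which contradicts \eqref{eq:upper} for small $\eps$.
\end{proof}

\section{A Putnam--Kato theorem for pairs.}\label{s:putnam}

\subsection{Why a different argument is needed}

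A bounded operator with a positive commutator still separates the past from the future, but it does so at no definite rate. We therefore cannot sum over dyadic scales as in Section~\ref{s:proof}. We use And\^o's inequality \cite{an} instead: if $C_1$ and $C_2$ are commuting contractions on a Hilbert space and $p$ is a polynomial, then
\[
\|p(C_1,C_2)\|\leq\max_{|z_1|=|z_2|=1}|p(z_1,z_2)|.
\]

\subsection{Proof of Theorem~\ref{th:putnam}}

Assume (1). By the spectral theorem, there is an isometry $J:\Hr\to L^2(\R^2;\ell^2)$ with $Je^{it\cdot H}=e^{it\cdot x}J$. Let $D=-i\nabla$ and $A=-J^*\tanh(\xi\cdot D)J$. Since $e^{it\cdot x}De^{-it\cdot x}=D-t$, we get
\[
[\eta\cdot H,iA]=(\eta\cdot\xi)\,J^*\cosh^{-2}(\xi\cdot D)\,J .
\]
This proves (2).

Assume (2), and fix $\xi$ and the corresponding $A$. We shall find a cone $\Gamma_\xi\ni\xi$ for which all the measures $\mu_\psi$ are Henkin. Then (1) follows from Proposition~\ref{p:riesz}, as in Subsection~\ref{s:proof-main}.

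\emph{Step 1: asymptotic observables.} Choose independent vectors $\eta_1,\eta_2$ such that $[\eta_k\cdot H,iA]\geq0$ and $\xi$ lies in the cone $\Gamma=\{s_1\eta_1+s_2\eta_2:s_1,s_2>0\}$. Put $A(t)=e^{it\cdot H}Ae^{-it\cdot H}$. Then $A(t+t')\geq A(t)$ for $t'\in\overline\Gamma$. In particular, the strong limits
\[
A^\pm=\lim_{s\to\pm\infty}A(s\xi)
\]
exist. Given $t$, there is $s_0$ with $s_0\xi\pm t\in\Gamma$, and then
\[
A((s-s_0)\xi)\leq A(s\xi+t)\leq A((s+s_0)\xi).
\]
Hence $A^\pm$ commute with $e^{it\cdot H}$. The operator $\Delta=A^+-A^-$ satisfies
\[
\Delta\geq A(\xi)-A=\int_0^1e^{is\xi\cdot H}[\xi\cdot H,iA]e^{-is\xi\cdot H}ds,
\]
so it is injective. Put $X=(A^+-A)^{1/2}$ and $Y=(A-A^-)^{1/2}$. Then $\Delta=X^2+Y^2$ and
\begin{equation}\label{eq:XY}
\begin{aligned}
\|Xe^{-it\cdot H}\psi\|^2&=\langle\psi,(A^+-A(t))\psi\rangle,\\
\|Ye^{it\cdot H}\psi\|^2&=\langle\psi,(A(-t)-A^-)\psi\rangle .
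\end{aligned}
\end{equation}

\emph{Step 2: a functional calculus.} We claim that
\begin{equation}\label{eq:ando}
\|Xf(H)\psi\|\leq\|f\|_\infty\|X\psi\|,\qquad f\in\Fc(\Gamma),\quad\psi\in\Hr.
\end{equation}
Let $\delta>0$. By \eqref{eq:XY}, the formulas $C_kX=Xe^{-i\delta\eta_k\cdot H}$ define two commuting contractions on $\overline{\Ran X}$. Write $f=\hat g$, and let $f_\delta(x)$ be the Riemann sum of $\int g(t)e^{-it\cdot x}dt$ over the lattice $\delta(\Z\eta_1+\Z\eta_2)$. Since $\supp g\subset\Gamma$, the function $f_\delta$ is a polynomial in $e^{-i\delta\eta_1\cdot x}$ and $e^{-i\delta\eta_2\cdot x}$. And\^o's inequality gives \eqref{eq:ando} for $f_\delta$.

By Poisson's formula, $f_\delta$ is the periodization of $f$ over the dual lattice. As $\delta\to0$, it follows that $f_\delta\to f$ locally uniformly and $\|f_\delta\|_\infty\to\|f\|_\infty$. This proves the claim.

\emph{Step 3: the Henkin property.} Let $s>0$ and $f\in\Fc(2s\xi+\Gamma)$. Then $f(x)=e^{-2is\xi\cdot x}f_0(x)$ with $f_0\in\Fc(\Gamma)$. Since $\Delta$ commutes with $H$,
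\[
\int f\,d\mu_{\Delta^{1/2}\psi}=\big\langle e^{is\xi\cdot H}\psi,(X^2+Y^2)f_0(H)e^{-is\xi\cdot H}\psi\big\rangle .
\]
By \eqref{eq:ando}, the modulus of this is at most
\[
\|\Delta\|^{1/2}\|\psi\|\,\|f\|_\infty\big(\|Xe^{-is\xi\cdot H}\psi\|+\|Ye^{is\xi\cdot H}\psi\|\big).
\]
The bracket tends to $0$ as $s\to\infty$, by \eqref{eq:XY}.

Let $\Gamma_\xi\ni\xi$ be a cone with closure in $\Gamma\cup\{0\}$. For each $s$, the set $\Gamma_\xi\cap\{|t|>R\}$ lies in $2s\xi+\Gamma$ when $R$ is large. Hence $\mu_{\Delta^{1/2}\psi}$ is Henkin for $\Gamma_\xi$. The range of $\Delta^{1/2}$ is dense, so Lemma~\ref{l:stable}(1) concludes the proof. \qed

\begin{rem}\label{r:three}
The restriction to $n=2$ enters only through And\^o's inequality, which fails for three contractions \cite{va}. In (2), positivity for $\eta=\xi$ alone would not suffice. Indeed, for the circle of Remark~\ref{r:sphere} each $\xi\cdot H$ is absolutely continuous, so it has a positive injective commutator with some bounded operator.
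\end{rem}

\section{Circle extensions of rotations.}\label{s:cocycle}

We prove Theorem~\ref{th:cocycle}. After a Fourier expansion in $y$, the representation in question is the direct sum over $k\in\Z\setminus\{0\}$ of the representations
\[
U_m\psi=e^{ik\varphi_m}\psi(\cdot+\Lambda m),\qquad\psi\in L^2(\T^d).
\]
It suffices to show that the maximal spectral type of each of them is Lebesgue measure on $\T^n$. We fix $k$.

\subsection{The Mourre estimate}

Given $\lambda\in\R^n$, write $U_m=e^{im\cdot H}$, where the joint spectral measure of $H$ is carried by the cube $\lambda+(-\pi,\pi]^n$. Let $\Bc_0=B(\lambda,1)$ and $\Bc=B(\lambda,1/2)$, and fix $\tau$ as in Definition~\ref{d:conj}. For $f\in\Cc_c^\infty(\Bc_0)$ we have $f(H)=\sum_mc_m(f)U_m$, with rapidly decreasing coefficients.

Let $\xi$ be a unit vector. Since $W$ has rank $n$, there is $v\in\R^d$ with $k\,v\cdot Wm=-\xi\cdot m$ for all $m$. The functions $\gamma_m=k\,v\cdot\nabla\varphi_m$ satisfy \eqref{eq:cocycle}, and $\gamma_m$ has mean $-\xi\cdot m$.

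We average the conjugate operator over the action, as in \cite{ti}. Let $I=\{0,\dots,N-1\}^n$ and $g=-N^{-n}\sum_{p\in I}\gamma_p$. Let $A$ be the generator of the unitary group
\[
(e^{i\eps A}\psi)(x)=\exp\Big(i\int_0^\eps g(x+sv)\,ds\Big)\psi(x+\eps v).
\]
A direct computation gives
\begin{equation}\label{eq:WU}
\Wc_\eps U_m=\exp\Big(i\int_0^\eps b_m(\cdot+sv)\,ds\Big)U_m,
\end{equation}
where $b_m=\gamma_m+g-g(\cdot+\Lambda m)$. By \eqref{eq:cocycle},
\[
b_m=N^{-n}\sum_{p\in I}\gamma_m(\cdot+\Lambda p).
\]

Let $e_1,\dots,e_n$ be the standard basis of $\Z^n$, and let $\varpi$ be a common Dini modulus of continuity for the $\gamma_{e_l}$. The $b_m$ satisfy \eqref{eq:cocycle}. Hence $\|b_m\|_\infty\leq C|m|$, and $b_m$ has modulus of continuity at most $C|m|\varpi$. By \eqref{eq:WU},
\[
\omega_{U_m}(\eps)\leq C|m|\,\eps\,\varpi(|v|\eps)+C|m|^2\eps^2 .
\]
Therefore $f(H)\in\Cc^{1,1}(A)$ for all $f\in\Cc_c^\infty(\Bc_0)$.

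Since $\Lambda$ has dense range, $b_{e_l}\to-\xi_l$ uniformly as $N\to\infty$. This is clear for the averages of a character, and it follows for $\gamma_{e_l}$ by uniform approximation. Using \eqref{eq:cocycle} again, we get
\[
\|b_m+\xi\cdot m\|_\infty\leq\delta_N|m|,\qquad\delta_N\to0.
\]
By \eqref{eq:WU}, $[U_m,iA]=-ib_mU_m$. Consequently,
\[
\big\|[f(H),iA]-(\xi\cdot\nabla f)(H)\big\|\leq\delta_N\sum_m|m|\,|c_m(f)| .
\]
We take $f(x)=(\xi\cdot x)\tau(x)$, for which $\xi\cdot\nabla f=1$ on $\Bc$. For large $N$, this gives \eqref{eq:mourre} with $c=1/2$ and $K=0$.

\subsection{End of the proof}

By Theorem~\ref{th:main} with $V=\R^n$, the tuple $H$ is absolutely continuous near $\lambda$. Since $\lambda$ is arbitrary, the maximal spectral type of $(U_m)$ is absolutely continuous. It is thus the restriction of Lebesgue measure to a set $\Sigma\subset\T^n$ of positive measure.

For $p\in\Z^d$, multiplication by $e^{ip\cdot x}$ conjugates $U_m$ to $e^{ip\cdot\Lambda m}U_m$. So $\Sigma$ is invariant, up to null sets, under the subgroup of $\T^n$ formed by the characters $m\mapsto e^{ip\cdot\Lambda m}$. This subgroup is dense if $\Lambda$ is injective.

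Suppose that $\Lambda m=0$. By \eqref{eq:cocycle}, $\varphi_m$ is then invariant under all the translations $\Lambda m'$, hence constant. Thus $Wm=0$, and $m=0$. The subgroup is therefore dense, and $\Sigma$ has full measure. \qed

\appendix
\section{Band-limited approximation.}\label{s:app}

The following is a Littlewood--Paley estimate for the class $\Cc^{1,1}(A)$ (cf.\ \cite{abg}). Fix an even Schwartz function $\rho\geq0$ on $\R$ with $\int\rho=1$ and $\supp\hat\rho\subset[-1,1]$. For a bounded operator $X$ and $R>0$, put
\[
X^R=\int\rho(s)\,\Wc_{s/R}X\,ds .
\]
The map $X\mapsto X^R$ is linear, contractive and positive, and it fixes the identity.

\begin{lemma}\label{l:smooth}
Let $X\in\Cc^{1,1}(A)$. The map $z\mapsto\Wc_zX^R$ extends to an entire function. Let $\partial^2X^R$ be its second derivative at $0$, and put
\[
a(X,R)=R\|X^R-X\|+R^{-1}\|\partial^2X^R\|.
\]
Then $\sum_{j\geq0}a(X,2^jR_0)<\infty$ for every $R_0>0$. Moreover, for $y>0$,
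\begin{align}
\big\|\Wc_{iy}X^R-X^R\big\|&\leq ye^{Ry}\|[X,iA]\|,\label{eq:taylor1}\\
\big\|\Wc_{iy}X^R-X^R+iy[X,iA]^R\big\|&\leq y^2e^{Ry}R\,a(X,R).\label{eq:taylor2}
\end{align}
\end{lemma}

\begin{proof}
For real $z$ we have
\[
\Wc_zX^R=\int\rho(s-Rz)\,\Wc_{s/R}X\,ds .
\]
By the Paley--Wiener theorem, the right side is entire, and each of its derivatives is $O(e^{R|\operatorname{Im}z|})$. On the real axis, each derivative has constant norm. The Phragm\'en--Lindel\"of principle then bounds the norm of a derivative at $z$ by $e^{R|\operatorname{Im}z|}$ times its norm at $0$. The first derivative at $0$ is $-[X,iA]^R$. Taylor's formula now gives \eqref{eq:taylor1} and \eqref{eq:taylor2}.

Since $\rho$ is even, $\int\rho=1$ and $\int\rho''=0$, we have
\begin{align*}
X^R-X&=\frac12\int\rho(s)\big(\Wc_{s/R}X-2X+\Wc_{-s/R}X\big)\,ds,\\
\partial^2X^R&=\frac{R^2}2\int\rho''(s)\big(\Wc_{s/R}X-2X+\Wc_{-s/R}X\big)\,ds .
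\end{align*}
Hence
\[
a(X,R)\leq C\int_0^\infty R^2(1+R\eps)^{-4}\,\omega_X(\eps)\,d\eps .
\]
The sum of $R^2(1+R\eps)^{-4}$ over $R=2^jR_0$ is at most $C\eps^{-2}$. Finally, $\int_0^\infty\omega_X(\eps)\eps^{-2}d\eps$ is finite, because $X\in\Cc^{1,1}(A)$ and $\omega_X\leq4\|X\|$.
\end{proof}

\end{document}
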